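\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exponential integrability of traces on arbitrary domains]
{Sharp exponential integrability for traces on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary bounded domain in $\R^n$ and an arbitrary trace measure on
its boundary, we characterize the exponents for which traces of monotone
Sobolev functions are uniformly exponentially integrable. The criterion
decides the endpoint. On extension domains it involves only capacities of
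balls. It follows that the exponent of the unit ball persists on Dini-smooth
domains, and that no weaker modulus of continuity suffices. On Lipschitz
domains the trace can be replaced by the nontangential maximal function.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $q=n/(n-1)$ and $\omega_{n-1}=\cH^{n-1}(S^{n-1})$. Our starting
point is the following higher-dimensional relative of the Chang--Marshall
theorem \cite{CM}.

\begin{theoremA}[Pankka--Poggi-Corradini--Rajala, \cite{PPR}]
Put $\alpha_n=(n-1)(\omega_{n-1}/2)^{1/(n-1)}$. Every non-constant continuous
monotone $u\in W^{1,n}(B^n)$ with $u(0)=0$ has a trace $\tilde u$ satisfying
\[
\int_{S^{n-1}}\exp\bigl(\alpha_n(|\tilde u|/\norm{\nabla u}_n)^q\bigr)
\,d\cH^{n-1}\le C(n).
\]
No larger exponent is possible, even for $n$-harmonic functions.
\end{theoremA}

Cianchi \cite{Ci2} proved the inequality with exponent $\alpha_n$ on all
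bounded $C^{1,\gamma}$ domains, for Sobolev functions normalized by an
average. He also treated measures with $\mu(B(y,r))\le Cr^\kappa$. In the
corresponding inequality for volume, finitely many corners or conical points
can be allowed \cite{CY,Ci1}. Fontana and Morpurgo \cite{FM} gave general
sufficient conditions for integral operators, in terms of power asymptotics for
the distribution function of the kernel. For analytic functions in the disk,
Frank and Ivanisvili \cite{FI} recently found the best right-hand side.

Without regularity assumptions one has the isocapacitary criterion of Maz'ya
\cite[Chapter~4]{Ma}, which must be verified for all compact sets. In
\cite{PPR} such an estimate is obtained by reflection and symmetrization. The
usual reductions of trace inequalities to balls, such as \cite{KS}, lose a
constant factor in the norm, and therefore lose the sharp exponent.

Here we prove a reduction with no loss in the exponent, valid in every bounded
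domain. Once exponential integrability is known with some exponent, however
small, it holds with exponent $\alpha$ exactly when the Green functions of the
Neumann problem for the $n$-Laplacian satisfy $\mu(G\ge t)\le Ae^{-\alpha t}$.
A variant of the criterion needs no a priori exponent.

\section{Main results}

Fix a bounded domain $\Omega\subset\R^n$ and a point $x_0\in\Omega$. Put
$r_0=\dist(x_0,\partial\Omega)/4$ and $K=\bar B(x_0,2r_0)$. A function on
$\Omega$ is \emph{monotone} if it is continuous and its maximum and minimum
over each closed ball in $\Omega$ are attained on the boundary sphere. For
instance, $n$-harmonic functions are monotone; see \cite{HKM} for their basic
properties.

The functions $u\in W^{1,n}_{\mathrm{loc}}(\Omega)$ with
$\nabla u\in L^n(\Omega)$ form a reflexive Banach space with the norm
$\norm{u}_W=\norm{\nabla u}_n+\norm{u}_{L^n(K)}$. Let $W$ be the closure of
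$C(\bar\Omega)\cap W^{1,n}(\Omega)$ in this space, and let
$H=\{u\in W: u=0\text{ a.e.\ in }K\}$. A Borel probability measure $\mu$ on
$\partial\Omega$ is a \emph{trace measure} if restriction to $\partial\Omega$
extends to a bounded operator $u\mapsto\tilde u$ from $W$ to $L^1(\mu)$. For
$\alpha>0$ we study the inequality
\begin{equation}\label{eq:main}
\int_{\partial\Omega}\exp\bigl(\alpha(|\tilde u|/\norm{\nabla u}_n)^q\bigr)
\,d\mu\le C.
\end{equation}
We call $\alpha$ \emph{admissible} for $\mu$ if \eqref{eq:main} holds with one
constant $C$ for all non-constant monotone $u\in W$ with $u(x_0)=0$. The
supremum of the integral over $u\in H\setminus\{0\}$ is denoted by $S(\alpha)$.

The \emph{potential} $v=P\nu$ of a trace measure $\nu$ is the unique minimizer
in $H$ of $\frac1n\norm{\nabla v}_n^n-\int\tilde v\,d\nu$. It is characterized
by
\begin{equation}\label{eq:pot}
\int_\Omega|\nabla v|^{n-2}\nabla v\cdot\nabla\phi\,dx=\int\tilde\phi\,d\nu
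\qquad\text{for all }\phi\in H.
\end{equation}
For $y$ in the support of $\mu$, let $g_{y,r}$ be the potential of
$\mu|_{B(y,r)}/\mu(B(y,r))$. A \emph{Green function} with pole
$y\in\partial\Omega$ is an a.e.\ limit $G\colon\Omega\to[0,\infty]$ of
potentials of trace measures whose supports shrink to $y$. We will see that
$\min(G,t)\in H$ for $t\ge0$, and we let $\tilde G$ be the increasing limit of
the traces of these truncations. The family of Green functions does not depend
on $\mu$.

\begin{theorem}\label{thm:general}
Let $\Omega$ be any bounded domain, $\mu$ a trace measure, and $\alpha>0$. The
following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha$ is admissible for $\mu$.
\item[(b)] \eqref{eq:main} holds with one constant for all non-constant
$n$-harmonic $u\in W$ with $u(x_0)=0$.
\item[(c)] $S(\alpha)<\infty$.
\item[(d)] There is $A$ such that, for $\mu$-a.e.\ $y$ and some radii
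$r_j\to0$ depending on $y$, the functions $g=g_{y,r_j}$ satisfy
\begin{equation}\label{eq:test}
\mu(\tilde g\ge t)\le Ae^{-\alpha t}\qquad\text{for all }t\ge0.
\end{equation}
\item[(e)] $S(\alpha_0)<\infty$ for some $\alpha_0>0$, and there is $A$ such
that all Green functions satisfy \eqref{eq:test}.
\end{enumerate}
In both \textup{(d)} and \textup{(e)} one can take $A=S(\alpha)$, and
conversely $S(\alpha)\le C(n)A$.
\end{theorem}

Suppose next that $\Omega$ is an \emph{extension domain}, that is, there is a
bounded extension operator $W^{1,n}(\Omega)\to W^{1,n}(\R^n)$. Then
$W=W^{1,n}(\Omega)$. All uniform domains have this property \cite{Jo}, among
them Lipschitz domains and the von Koch snowflake. For $y\in\partial\Omega$ and
$0<r\le r_0$ set
\[
R(y,r)=\sup\bigl\{\norm{\nabla u}_n^{-q}: u\in H,\ u=1\text{ in }
\Omega\cap B(y,r)\bigr\}.
\]
Thus $R(y,r)^{1-n}$ is the $n$-capacity between $K$ and $B(y,r)$ in $\Omega$.

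\begin{theorem}\label{thm:balls}
Let $\Omega$ be an extension domain, $\mu$ a Borel probability measure on
$\partial\Omega$, and $\alpha>0$. Then $\mu$ is a trace measure for which
$\alpha$ is admissible if and only if, for some $A$,
\begin{equation}\label{eq:balls}
\mu(B(y,r))\le Ae^{-\alpha R(y,r)}\qquad
\text{for all }y\in\partial\Omega,\ 0<r\le r_0.
\end{equation}
\end{theorem}

For many domains $R$ can be computed up to a bounded error. Let
\[
\theta(y,t)=t^{1-n}\cH^{n-1}(\Omega\cap\partial B(y,t)),\qquad
I(y,r)=\int_r^{r_0}\frac{dt}{t\,\theta(y,t)^{1/(n-1)}},
\]
and let $N(y,\xi)$ be the number of components of $\{t>0:y+t\xi\in\Omega\}$. We
use the condition
\begin{equation}\label{eq:kral}
\sup_{y\in\partial\Omega}\int_{S^{n-1}}N(y,\xi)\,d\cH^{n-1}(\xi)<\infty,
\end{equation}
of a type familiar from the theory of the double layer potential \cite{Kr}. It
clearly holds for convex domains and for polyhedra. A \emph{modulus of
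continuity} is a continuous, concave, increasing function $\eta$ on
$[0,\infty)$ with $\eta(0)=0$. A $C^1$ domain is of class $C^{1,\eta}$ if its
unit normal $\mathbf n$ satisfies
$|\mathbf n(y)-\mathbf n(z)|\le C\eta(|y-z|)$. On a Lipschitz boundary,
$\sigma$ denotes normalized surface measure.

\begin{theorem}\label{thm:explicit}
Let $\Omega$ be a Lipschitz domain satisfying \eqref{eq:kral}. Then
$I\le R\le I+C$. Hence $\alpha$ is admissible for $\sigma$ if and only if
\begin{equation}\label{eq:explicit}
\sup_{y\in\partial\Omega,\ 0<r\le r_0}\ \int_r^{r_0}
\Bigl(\frac{\alpha}{\theta(y,t)^{1/(n-1)}}-(n-1)\Bigr)\frac{dt}{t}<\infty.
\end{equation}
This has the following consequences for $\sigma$.
\begin{enumerate}
\item[(i)] If $\int_0^1\eta(t)\,dt/t<\infty$, then on every $C^{1,\eta}$ domain
the set of admissible exponents is $(0,\alpha_n]$.
\item[(ii)] If $\int_0^1\eta(t)\,dt/t=\infty$, then there is a convex
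$C^{1,\eta}$ domain on which this set is $(0,\alpha_n)$.
\item[(iii)] On a convex polytope this set is $(0,(n-1)\theta_0^{1/(n-1)}]$,
where $\theta_0$ is the least solid angle at a vertex.
\end{enumerate}
\end{theorem}

Part (i) contains Theorem~A, whose last sentence follows from
Theorem~\ref{thm:general}(b). Our final result strengthens Theorem~A on the
ball itself. Fix $\kappa>1$ and put
\[
u^*(y)=\sup\{|u(x)|:x\in\Omega,\ |x-y|<\kappa\dist(x,\partial\Omega)\},
\qquad \sup\emptyset=0.
\]

\begin{theorem}\label{thm:maximal}
Let $\Omega$ be a Lipschitz domain and let $\alpha$ be admissible for $\sigma$.
There is $C$ such that all non-constant monotone $u\in W^{1,n}(\Omega)$ with
$u(x_0)=0$ satisfy
\[
\int_{\partial\Omega}\exp\bigl(\alpha(u^*/\norm{\nabla u}_n)^q\bigr)
\,d\sigma\le C.
\]
\end{theorem}

Here no normalization can replace monotonicity, since a function of small
energy may have an arbitrarily high peak at an interior point.

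Two steps of the proof of Theorem~\ref{thm:general} come from \cite{PPR}: the
treatment of the condition $u(x_0)=0$, and the reduction to Moser's
one-dimensional inequality \cite{Mo}, for which see also \cite{Mar,Ma}. The new
step is Lemma~\ref{lem:recip}. It substitutes for the reciprocity law
$\int P\nu\,d\rho=\int P\rho\,d\nu$, which is available only in the linear case
$n=2$. It resembles the potential estimate of Kilpel\"ainen and Mal\'y
\cite{KM}, with level sets in place of balls, but its leading constant is one
and it uses no Sobolev or Poincar\'e inequality. Nonlinear fundamental
solutions were used earlier to obtain sharp exponents in Carnot groups
\cite{BMT}. The estimate $R=I+O(1)$ is modelled on the distortion inequalities
of Ahlfors.

We do not determine the best constant $C$ in \eqref{eq:main}, and we do not
know whether the first condition in (e) can be omitted in every domain.

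\section{Proof of Theorem \ref{thm:general}}

We first record two properties of traces. If $u_1,u_2\in W$ and
$\Phi\colon\R^2\to\R$ is Lipschitz, then $\Phi(u_1,u_2)$ lies in $W$ and has
trace $\Phi(\tilde u_1,\tilde u_2)$. Indeed, when $u_1,u_2$ are approximated by
functions in $C(\bar\Omega)\cap W^{1,n}(\Omega)$, the compositions converge
weakly in $W$ and their traces converge in $L^1(\mu)$. Secondly, traces are
local: if $O\subsetneq\R^n$ is open and $u\le c$ in $\Omega\cap O$, then
$\tilde u\le c$ $\mu$-a.e.\ in $O$. This follows from the first property,
because $\min((u-c)_+,\dist(\cdot,\R^n\setminus O))=0$.

Let $\cU$ be the class of non-negative $w\in H$ with
\begin{equation}\label{eq:U}
\int_{\{a\le w\le b\}}|\nabla w|^n\,dx\le b-a\qquad\text{whenever }a<b.
\end{equation}
Every potential $v$ belongs to $\cU$: test \eqref{eq:pot} with $\min(v,0)$ and
with $\min((v-a)_+,b-a)$, $a\ge0$. Inserting $\min(w,t)$ in the definition of
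$S(\alpha)$ gives
\begin{equation}\label{eq:weak}
\mu(\tilde w\ge t)\le S(\alpha)e^{-\alpha t},\qquad w\in\cU,\ t\ge0.
\end{equation}
By Rellich's theorem on balls in $\Omega$ and a diagonal argument, every
sequence $g_j\in\cU$ has a subsequence converging a.e.\ to some
$G\colon\Omega\to[0,\infty]$. Along it, $\min(g_j,t)\to\min(G,t)$ weakly in $H$
for each $t\ge0$. In particular $\norm{\nabla\min(G,t)}_n^n\le t$, so
\eqref{eq:weak} holds for Green functions too.

The first lemma is a nonlinear form of the constrained equilibrium problem of
logarithmic potential theory, cf.\ \cite{DS}.

\begin{lemma}\label{lem:equil}
If $\mu(E)>0$, there are a probability measure $\nu\le2\mu|_E/\mu(E)$ and a
number $M\ge0$ such that $v=P\nu$ satisfies $v\le M$ and $\mu(\tilde v=M)>0$.
\end{lemma}

\begin{proof}
Let $\lambda=2\mu|_E/\mu(E)$, and consider on $H\times\R$ the continuous convex
functional
\[
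J(v,M)=\frac1n\norm{\nabla v}_n^n-M+\int(M-\tilde v)_+\,d\lambda .
\]
Since $\lambda$ has mass $2$, we have
$J(v,M)\ge\frac1n\norm{\nabla v}_n^n-C\norm{\nabla v}_n+|M|$, so there is a
minimizer $(v,M)$. The subdifferential of $h\mapsto\int h_+\,d\lambda$ on
$L^1(\lambda)$ consists of the functions $f$ with
$\chi_{\{h>0\}}\le f\le\chi_{\{h\ge0\}}$. By the sum and chain rules for
continuous convex functions, there is $f$ with
\[
\chi_{\{\tilde v<M\}}\le f\le\chi_{\{\tilde v\le M\}},\qquad
\int f\,d\lambda=1,\qquad v=P(f\lambda).
\]
Put $\nu=f\lambda$. Then $0\le\tilde v\le M$ $\nu$-a.e., so $M\ge0$, and testing
\eqref{eq:pot} with $(v-M)_+$ shows that $v\le M$. Finally,
$\lambda(\tilde v<M)\le1$, whence $\lambda(\tilde v=M)\ge1$.
\end{proof}

\begin{lemma}\label{lem:recip}
Let $\nu,\rho_1,\rho_2,\dots$ be probability measures, each bounded by a
multiple of $\mu$, and let $v=P\nu$, $g_j=P\rho_j$. Suppose that $v\le M$, that
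$\rho_j(\tilde v<M)\to0$, and that for some $T\ge0$ and all $j$
\begin{equation}\label{eq:tail}
\nu(\alpha\tilde g_j>T+t)\le\exp(-t^{3/4}),\qquad t=1,2,4,8,\dots.
\end{equation}
Then $\alpha M\le T+C(n)$.
\end{lemma}

\begin{proof}
Multiplying $v,g_j,M$ by $\alpha$ and $dx$ by $\alpha^{1-n}$ preserves
\eqref{eq:pot} and \eqref{eq:U}, which are all that we use. So we may take
$\alpha=1$. In this proof $C$ depends only on $n$.

Fix $j$, and write $g=g_j$, $\rho=\rho_j$, $s=M-v\ge0$ and
$\delta=\rho(\tilde s>0)$. Set
\[
t_k=2^k,\qquad\varepsilon_k=\exp(-t_k^{3/4}/n),\qquad
L_k=\{T+2t_k<g\le T+4t_k\}.
\]
For $k\ge0$ let $f_k$ equal $0$ where $s\le\varepsilon_k$, equal $1$ where
$s\ge\varepsilon_{k-1}$, and be affine in $\log s$ in between. Then
$f_k\le f_{k+1}$. Put
\[
a_k=\frac1{2t_k}\int_{L_k}f_k^n|\nabla g|^n\,dx .
\]
By \eqref{eq:U} we have $a_k\le1$, and $a_k\to0$ because $\nabla g\in L^n$. We
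claim that
\begin{equation}\label{eq:ak}
a_k\le C\bigl(\delta+t_k^{-3n/4}\bigr).
\end{equation}

We start with a logarithmic Caccioppoli estimate. Let
\[
\zeta=\min\bigl(1,(g-T-t_k)_+/t_k\bigr),\qquad h=|\nabla v|/(s+\varepsilon_k).
\]
Test the equation of $v$ with $\zeta^n(s+\varepsilon_k)^{1-n}\in H$. By
\eqref{eq:tail} the right-hand side is at most
$\varepsilon_k^{1-n}\varepsilon_k^n$, so
\[
(n-1)\int_\Omega\zeta^nh^n\,dx
\le n\int_\Omega\zeta^{n-1}h^{n-1}|\nabla\zeta|\,dx+\varepsilon_k .
\]
Since $\norm{\nabla\zeta}_n^n\le t_k^{1-n}$ and $\varepsilon_k\le Ct_k^{1-n}$,
Young's inequality gives $\norm{\zeta h}_n\le Ct_k^{-1/q}$. Moreover,
$|\nabla f_k|\le2h/\log(\varepsilon_{k-1}/\varepsilon_k)\le Ct_k^{-3/4}h$.
Therefore
\begin{equation}\label{eq:fk}
\norm{\nabla f_k}_{L^n(L_k\cup L_{k+1})}\le Ct_k^{-3/4-1/q}.
\end{equation}

Next let $\tau_k$ be the tent function that vanishes outside
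$(T+2t_k,T+8t_k)$ and has its peak, of height $1$, at $T+4t_k$. The numbers
$\delta_k=\int\tilde f_k^{\,n}\tau_k(\tilde g)\,d\rho$ satisfy
$\sum_k\delta_k\le\delta$, because $\sum_k\tau_k\le1$ and $\tilde f_k=0$ where
$\tilde s=0$. Test the equation of $g$ with $f_k^n\tau_k(g)$. Using
$f_k\le f_{k+1}$, and then H\"older's inequality and \eqref{eq:fk}, we get
\begin{align*}
a_k-a_{k+1}
&\le\delta_k+n\int_{L_k\cup L_{k+1}}f_k^{n-1}|\nabla g|^{n-1}|\nabla f_k|\,dx\\
&\le\delta_k+Ct_k^{-3/4}(a_k+a_{k+1})^{1/q}.
\end{align*}
Let $b_k=\sup_{i\ge k}a_i$. Summing from any $i\ge k$ to infinity yields
$b_k\le\delta+Ct_k^{-3/4}b_k^{1/q}$, and Young's inequality proves
\eqref{eq:ak}.

Finally, fix $m\ge0$ and test the equation of $g$ with
\[
\phi=M-s\min\bigl(1,(T+4t_m-g)_+/(2t_m)\bigr).
\]
This function is non-negative, vanishes on $K$, and has trace $M$ where
$\tilde s=0$. As $s\le Mf_m^n+1$, we obtain
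\begin{equation}\label{eq:pair}
M(1-\delta)\le\int_{\{g\le T+4t_m\}}|\nabla g|^{n-1}|\nabla v|\,dx+Ma_m+1.
\end{equation}
By H\"older's inequality and \eqref{eq:U}, the sets
$L_k\cap\{s<\varepsilon_{k-1}\}$ together contribute at most
$\sum_k(2t_k)^{1/q}\varepsilon_{k-1}^{1/n}\le C$ to this integral. The rest of
the domain of integration consists of $\{g\le T+2\}$ and the sets
$L_k\cap\{f_k=1\}$, $0\le k\le m$. By Young's inequality it contributes at most
\[
\frac1q\Bigl(T+2+\sum_{k=0}^m2t_ka_k\Bigr)+\frac1n\norm{\nabla v}_n^n .
\]
Now $\norm{\nabla v}_n^n\le M$ and $\sum_kt_k^{1-3n/4}<\infty$. Hence
\eqref{eq:ak} and \eqref{eq:pair} give
\[
\frac Mq\le\frac Tq+C+C(M+t_m)\delta+CMt_m^{-3n/4}.
\]
Let first $j\to\infty$, so that $\delta\to0$, and then $m\to\infty$.
\end{proof}

The next two lemmas are adapted from \cite{PPR}. The first uses Moser's
inequality \cite{Mo}: if $\varphi$ is increasing and locally absolutely
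continuous, $\varphi(0)=0$ and $\int_0^\infty(\varphi')^n\,dt\le1$, then
$\int_0^\infty\exp(\varphi(t)^q-t)\,dt\le C(n)$.

\begin{lemma}\label{lem:moser}
Let $u\in H$ be bounded and non-negative, with $\norm{\nabla u}_n<1$. Then
$u=\varphi(w)$, where $w\in\cU$ and $\varphi$ is a homeomorphism of
$[0,\infty)$ with the following property. If $B\ge1$, and $h\ge0$ satisfies
$\mu(h>t)\le Be^{-\alpha t}$ for all $t\ge0$, then
$\int\exp(\alpha\varphi(h)^q)\,d\mu\le C(n)B$.
\end{lemma}

\begin{proof}
The image of $|\nabla u|^n\,dx$ under $u$ has a density $p_0$, since $\nabla u$
vanishes a.e.\ on the preimage of any null set. Put
\[
p(t)=p_0(t)+(1-\norm{\nabla u}_n^n)e^{-t},\qquad\psi(s)=\int_0^sp^{1-q}\,dt .
\]
Then $\psi$ is locally Lipschitz, $\psi'>0$ a.e., and $\psi(s)\ge s^q$ by
H\"older's inequality. The function $w=\psi(u)$ lies in $\cU$, because for
$0\le a<b$
\[
\int_{\{a\le u\le b\}}|\nabla w|^n\,dx=\int_a^bp^{-q}p_0\,dt\le\psi(b)-\psi(a).
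\]
The inverse $\varphi=\psi^{-1}$ is locally absolutely continuous, with
$\int(\varphi')^n=\int(\psi')^{1-n}=\int p=1$. Writing
$\Psi=\exp(\alpha\varphi^q)$, we have
\[
\int\Psi(h)\,d\mu\le B\Bigl(1+\int_0^\infty\Psi'(t)e^{-\alpha t}\,dt\Bigr)
=B\int_0^\infty\Psi(t/\alpha)e^{-t}\,dt .
\]
Apply Moser's inequality to $\alpha^{1/q}\varphi(t/\alpha)$.
\end{proof}

We need two more inequalities. By H\"older's inequality, for $X,z,m\ge0$ and
$c>0$,
\begin{equation}\label{eq:holder}
X^n+cm^n\le1\quad\Longrightarrow\quad(Xz+m)^q\le z^q+c^{1-q}.
\end{equation}
For continuous $f\in W^{1,n}(B(x,r))$, the Sobolev inequality on spheres gives
\begin{equation}\label{eq:spheres}
\int_0^r\Bigl(\osc_{\partial B(x,t)}f\Bigr)^n\,\frac{dt}t
\le C(n)\int_{B(x,r)}|\nabla f|^n.
\end{equation}

\begin{lemma}\label{lem:yolk}
Let $u\in W$ be monotone, with $u(x_0)=0$ and $\norm{\nabla u}_n=1$, and let
$m=\max_K|u|$. Then some positive multiple $u_1\in H$ of $(|u|-m)_+$ satisfies
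$\norm{\nabla u_1}_n\le1$ and $|u|^q\le u_1^q+C(n)$.
\end{lemma}

\begin{proof}
For $2r_0<t<4r_0$, the sphere $\partial B(x_0,t)$ contains a zero of $u$ and a
point where $|u|\ge m$. So \eqref{eq:spheres} gives
$\norm{\nabla\min(|u|,m)}_n^n\ge c(n)m^n$. Thus $X=\norm{\nabla(|u|-m)_+}_n$
satisfies $X^n+c(n)m^n\le1$. Take $u_1=(|u|-m)_+/X$, or $u_1=0$ if $X=0$, and
use \eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Lemma~\ref{lem:yolk} shows that (c) implies (a), and (a) implies (b). Assume
(b), and let $u\in H$ with $\norm{\nabla u}_n=1$. Let $h$ be the $n$-harmonic
function that minimizes the energy in $u+W_0^{1,n}(\Omega)$. Then $h\in W$ and
$\tilde h=\tilde u$. Clarkson's inequality and minimality give
\[
\norm{\nabla h}_n^n+2^{1-n}\norm{\nabla(u-h)}_n^n\le1.
\]
By the local sup estimate for $n$-harmonic functions and the Poincar\'e
inequality in $W_0^{1,n}(\Omega)$,
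\[
|h(x_0)|\le C\norm{h}_{L^n(K)}=C\norm{u-h}_{L^n(K)}\le C\norm{\nabla(u-h)}_n.
\]
Now (c) follows from (b), applied to $h-h(x_0)$, and from \eqref{eq:holder}
with $X=\norm{\nabla h}_n$ and $m=|h(x_0)|$. (If $h$ is constant, then
$|\tilde u|\le C$.)

By \eqref{eq:weak}, (c) implies (d) and (e) with $A=S(\alpha)$. Conversely,
assume (d) or (e). We may take $A\ge1$: this is forced by \eqref{eq:test} at
$t=0$. It suffices to prove that
\begin{equation}\label{eq:goal}
\mu(\tilde w\ge\ell)\le C(n)Ae^{-\alpha\ell},\qquad w\in\cU,\ \ell>0.
\end{equation}
Indeed, given $u\in H$ with $\norm{\nabla u}_n=1$, we may then apply
Lemma~\ref{lem:moser} to $(1-1/i)\min(|u|,i)$, with $h=\tilde w$, and let
$i\to\infty$. This gives $S(\alpha)\le C(n)A$.

Let $E=\{\tilde w\ge\ell\}$, suppose that $\mu(E)>0$, and take $\nu,v,M$ from
Lemma~\ref{lem:equil}. By \eqref{eq:pot} and \eqref{eq:U},
\[
\ell=\int\min(\tilde w,\ell)\,d\nu\le\norm{\nabla v}_n^{n-1}\ell^{1/n}
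\le M^{1/q}\ell^{1/n},
\]
so $\ell\le M$. By the Besicovitch differentiation theorem, $\mu$-a.e.\ point
of $\{\tilde v=M\}$ is a point of $\mu$-density of this set. Choose such a
point $y$ in the support of $\mu$, and radii $r_j\to0$. In case (d) choose them
so that \eqref{eq:test} holds for $g_j=g_{y,r_j}$. In case (e) choose them so
that $g_j$ converges a.e.\ to a Green function $G$. The normalized restrictions
$\rho_j$ of $\mu$ to $B(y,r_j)$ satisfy $\rho_j(\tilde v<M)\to0$. Put
$T=\log(6A/\mu(E))$.

In case (d), \eqref{eq:tail} is immediate from $\nu\le2\mu/\mu(E)$. In case
(e), \eqref{eq:weak} gives
\[
\nu(\alpha\tilde g_j>T+t)\le2S(\alpha_0)\mu(E)^{-1}e^{-\alpha_0t/\alpha}.
\]
This proves \eqref{eq:tail}, for all $j$ at once, apart from finitely many
values of $t$. For each of these put $b=T+t$. Weak convergence of the
truncations yields
\begin{align*}
\limsup_{j\to\infty}\mu(\alpha\tilde g_j>b)
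&\le\lim_{j\to\infty}\int\bigl(\min(\alpha\tilde g_j,b)
-\min(\alpha\tilde g_j,b-1)\bigr)\,d\mu\\
&\le\mu(\alpha\tilde G\ge b-1)\le Ae^{1-b}.
\end{align*}
Hence $\limsup_j\nu(\alpha\tilde g_j>T+t)\le(e/3)e^{-t}<\exp(-t^{3/4})$, and
\eqref{eq:tail} holds after finitely many $j$ are discarded.

In both cases Lemma~\ref{lem:recip} gives
$\alpha\ell\le\log(6A/\mu(E))+C(n)$, which is \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:balls}}

From now on $\Omega$ is an extension domain, and constants may depend on
$\Omega$ and $x_0$. We write $r_k=2^{-k}r_0$. The Poincar\'e inequality holds in
$\Omega$, so every $f\in W$ has an extension
$F\in W^{1,n}_{\mathrm{loc}}(\R^n)$ with
\begin{equation}\label{eq:ext}
\norm{\nabla F}_{L^n(\R^n)}\le C\norm{\nabla f}_n.
\end{equation}
The function $R(y,\cdot)$ is finite and non-increasing. Covering
$\partial\Omega$ by finitely many balls $B(y_i,r_0/2)$ with
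$y_i\in\partial\Omega$, we see that
\begin{equation}\label{eq:R0}
\sup_yR(y,r_0)\le\max_iR(y_i,r_0/2)<\infty.
\end{equation}

\begin{lemma}\label{lem:osc}
There is $C_1$ with the following property. Let $y\in\partial\Omega$,
$0<r\le r_0$ and $g=P\rho$, where $\rho$ is a trace measure supported in
$B(y,r/8)$. Then
\[
g\le R(y,r)+C_1\ \text{ in }\Omega\setminus B(y,r/4),\qquad
g\ge R(y,r)-C_1\ \text{ in }\Omega\cap\bar B(y,r).
\]
\end{lemma}

\begin{proof}
The function $g$ is $n$-harmonic in $\Omega\setminus K$ and vanishes on the
ball $K$, so it is continuous in $\Omega$ \cite[Chapter~6]{HKM}.

For $b\ge0$, every component $U$ of $\{g>b\}$ meets $B(y,r/8)$. Otherwise
$\phi=(g-b)\chi_U\in H$ has trace zero $\rho$-a.e., and \eqref{eq:pot} gives
$\nabla\phi=0$, which is impossible. Similarly, every component $V$ of
$\{g<a\}$ meets $K$. Otherwise $\phi=(a-g)\chi_V\in H$, and \eqref{eq:pot}
gives $-\norm{\nabla\phi}_n^n\ge0$.

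Let $m^-$ and $m^+$ be the infimum and supremum of $g$ on
$\Sigma=\{x\in\Omega:r/4\le|x-y|\le r\}$. Suppose that $m^-<a<b<m^+$. There are
an arc in $\{g<a\}$ joining $\Sigma$ to $K$ and an arc in $\{g>b\}$ joining
$\Sigma$ to $B(y,r/8)$. Their diameters are at least $r/8$ and their distance
is at most $2r$. By Loewner's estimate (see \cite[Section~7]{Vu}), the
$n$-capacity in $\R^n$ between two such continua is at least $c(n)>0$. Extend
$f=\min(\max(g,a),b)$ as in \eqref{eq:ext}. The extension equals $a$ near one
arc and $b$ near the other, so
\[
c(n)(b-a)^n\le C\norm{\nabla f}_n^n\le C(b-a).
\]
Thus $m^+-m^-\le C_1$.

The two statements about components also show that $g\le m^+$ outside
$B(y,r/4)$ and $g\ge m^-$ in $\bar B(y,r)$. It remains to check that
$m^-\le R(y,r)\le m^+$. If $m^->0$, the competitor $\min(g/m^-,1)$ and
\eqref{eq:U} give the first inequality. For the second, any competitor $u$
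satisfies
\[
1=\int\tilde u\,d\rho
=\int_{\Omega\setminus B(y,r)}|\nabla g|^{n-2}\nabla g\cdot\nabla u\,dx
\le(m^+)^{1/q}\norm{\nabla u}_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
Every competitor for $R(y,r)$ has trace $1$ in $B(y,r)$. So if $\alpha$ is
admissible, then \eqref{eq:balls} holds with $A=S(\alpha)$, which is finite by
Theorem~\ref{thm:general}.

Conversely, assume \eqref{eq:balls}. We verify condition (e) of
Theorem~\ref{thm:general}. A truncated logarithm shows that
$R(y,r)\ge\omega_{n-1}^{1-q}\log(r_0/r)$. Hence $\mu(B(x,r))\le Cr^\gamma$ for
all balls and some $\gamma>0$. For such a measure the trace theorem of Adams
\cite{Ad} (see also \cite{Ci2}) provides $c,C>0$ such that
\[
\int\exp(c|F|^q)\,d\mu\le C\qquad\text{whenever }
\norm{F}_{W^{1,n}(\R^n)}\le1 .
\]
Here $F$ is evaluated at its Lebesgue points, which have full $\mu$-measure. An
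extension domain satisfies $|\Omega\cap B(y,r)|\ge c'r^n$ for $y\in\bar\Omega$
and $r\le1$ \cite{HKT}. So if $F$ extends
$u\in C(\bar\Omega)\cap W^{1,n}(\Omega)$, its Lebesgue values on
$\partial\Omega$ agree with $u$. It follows that $\mu$ is a trace measure and,
by Fatou's lemma, that $S(\alpha_0)<\infty$ for some $\alpha_0>0$.

Let $G$ be a Green function with pole $y$. By Lemma~\ref{lem:osc} and the
locality of traces, $\tilde G\le R(y,r_k)+C_1$ $\mu$-a.e.\ outside
$\bar B(y,r_k/4)$, for every $k$. Given $t>R(y,r_0)+C_1$, take the largest $k$
with $R(y,r_k)+C_1<t$. Then
\[
\mu(\tilde G\ge t)\le\mu(B(y,r_{k+1}))\le Ae^{-\alpha R(y,r_{k+1})}
\le Ae^{\alpha C_1}e^{-\alpha t}.
\]
By \eqref{eq:R0}, the remaining values of $t$ only affect the constant.
\end{proof}

\section{Proof of Theorem \ref{thm:explicit}}

We have $\theta(y,t)\ge c>0$ for $y\in\partial\Omega$ and $0<t\le r_0$. For
small $t$ this is the cone condition. For the other $t$ it holds because
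$\theta$ is positive and lower semicontinuous. Setting $I(y,t)=0$ for
$t\ge r_0$, the competitor $\min(1,I(y,|x-y|)/I(y,r))$ has energy
$I(y,r)^{1-n}$. Hence $R\ge I$.

It is enough to prove the opposite estimate for $r=r_m$, since $R(y,\cdot)$ is
monotone and $\theta\ge c$. Let $g$ be the potential of normalized surface
measure on $\partial\Omega\cap B(y,r_m/16)$. Put
\begin{gather*}
D(t)=\{\xi\in S^{n-1}:y+t\xi\in\Omega\},\\
D_k^-=\bigcap_{r_{k+1}\le t\le r_k}D(t),\qquad
D_k^+=\bigcup_{r_{k+1}\le t\le r_k}D(t).
\end{gather*}
We write $|\cdot|$ and $d\xi$ for $\cH^{n-1}$ on the sphere, so that
$|D(t)|=\theta(y,t)$. If $\xi\in D_k^+\setminus D_k^-$, then $[r_{k+1},r_k]$
contains an endpoint of one of the components counted by $N(y,\xi)$. Therefore
\begin{equation}\label{eq:var}
\sum_k|D_k^+\setminus D_k^-|\le4\int_{S^{n-1}}N(y,\xi)\,d\xi\le C.
\end{equation}

Let $\bar g_k$ be the mean of $g(y+r_k\xi)$ over $D(r_k)$. For $k\le m$,
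Lemma~\ref{lem:osc} gives $|g-R(y,r_k)|\le C_1$ where
$r_{k+1}\le|x-y|\le r_k$. The uniform probability measures on $D(r_k)$ and
$D(r_{k+1})$ both dominate $|D_k^+|^{-1}\chi_{D_k^-}\,d\xi$, and both remainders
have mass $|D_k^+\setminus D_k^-|/|D_k^+|$. Hence, for $k<m$,
\[
\bar g_{k+1}-\bar g_k\le\frac1{|D_k^+|}\int_{D_k^-}\int_{r_{k+1}}^{r_k}
|\nabla g(y+t\xi)|\,dt\,d\xi+C|D_k^+\setminus D_k^-|.
\]
We sum these inequalities and use \eqref{eq:R0} and \eqref{eq:var}. Together
with H\"older's inequality this gives
\begin{align*}
R(y,r_m)&\le C+\int_{r_m}^{r_0}\frac1{\theta(y,t)}
\int_{D(t)}|\nabla g(y+t\xi)|\,d\xi\,dt\\
&\le C+I(y,r_m)^{1/q}
\Bigl(\int_{\Omega\setminus B(y,r_m)}|\nabla g|^n\,dx\Bigr)^{1/n}.
\end{align*}
The last integral is at most $R(y,r_m)+C_1$, by Lemma~\ref{lem:osc} and
\eqref{eq:U}. Young's inequality now yields $R(y,r_m)\le I(y,r_m)+C$. Since
$\sigma(B(y,r))$ is comparable to $r^{n-1}$, the criterion \eqref{eq:explicit}
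follows from Theorem~\ref{thm:balls}.

We turn to (i) and (ii). On the boundary of a $C^{1,\eta}$ domain,
\[
|(z-y)\cdot\mathbf n(z)|\le C|z-y|\,\eta(|z-y|),
\]
and consequently
\begin{equation}\label{eq:theta}
|\theta(y,t)-\omega_{n-1}/2|\le C\eta(t).
\end{equation}
Each component counted by $N(y,\xi)$ ends at a point of
$\partial\Omega\setminus\{y\}$. The area formula for the radial projection of
the boundary gives
\[
\int_{S^{n-1}}N(y,\xi)\,d\xi
\le\int_{\partial\Omega}\frac{|(z-y)\cdot\mathbf n(z)|}{|z-y|^n}\,d\cH^{n-1}(z)
\le C\int_0^1\eta(t)\,\frac{dt}t .
\]
Thus in case (i) condition \eqref{eq:kral} holds, and by \eqref{eq:theta}
condition \eqref{eq:explicit} is equivalent to $\alpha\le\alpha_n$.

For (ii), let $\Phi(t)=\int_0^t\eta$ and
\[
\Omega=\{(x',x_n)\in\R^{n-1}\times\R:\Phi(|x'|)+(x_n-1)^2<1\}.
\]
This domain is bounded and convex. The gradient of the defining function does
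not vanish on $\partial\Omega$, and has modulus of continuity $C\eta$ there
because $\eta$ is concave. So $\Omega$ is of class $C^{1,\eta}$, and by
\eqref{eq:theta} every $\alpha<\alpha_n$ satisfies \eqref{eq:explicit}. On the
other hand, $0\in\partial\Omega$, we have $x_n>\Phi(|x'|)/2$ in $\Omega$, and
$\Phi(t/2)\ge t\eta(t)/8$. Hence $\theta(0,t)\le\omega_{n-1}/2-c\eta(t)$ for
small $t$, and \eqref{eq:explicit} fails for $\alpha\ge\alpha_n$.

For (iii), compactness gives $t_*>0$ such that, for $y\in\partial\Omega$ and
$t<t_*$, the facet hyperplanes meeting $\bar B(y,t)$ contain a common vertex
$p$. In this ball $\Omega$ coincides with its open tangent cone $p+\Gamma$ at
$p$. By convexity $y+\Gamma\subset p+\Gamma$. So $\theta(y,t)\ge\theta_0$ for
$t<t_*$, with equality when $y$ is a vertex of least solid angle. Thus
\eqref{eq:explicit} is equivalent to $\alpha\le(n-1)\theta_0^{1/(n-1)}$.\qed

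\section{Proof of Theorem \ref{thm:maximal}}

Assume that $\norm{\nabla u}_n=1$, and take $u_1$ from Lemma~\ref{lem:yolk}, so
that $(u^*)^q\le(u_1^*)^q+C(n)$. By monotone convergence it is enough to bound
$\int\exp(\alpha(u_2^*)^q)\,d\sigma$ for $u_2=(1-1/i)\min(u_1,i)$, uniformly in
$i$. Write $u_2=\varphi(w)$ as in Lemma~\ref{lem:moser}. Then
$u_2^*=\varphi(w^*)$. By that lemma, \eqref{eq:weak} and
Theorem~\ref{thm:general}, it suffices to find $C$ and $\Lambda$, independent
of $u$ and $i$, such that
\begin{equation}\label{eq:max}
\sigma(w^*>t)\le C\sigma(\tilde w>t-\Lambda),\qquad t\ge0.
\end{equation}

Let $f=\min((t-w)_+,\Lambda)$, and extend it to $F$ as in \eqref{eq:ext}. By
\eqref{eq:U}, $\norm{\nabla F}_{L^n(\R^n)}\le C\Lambda^{1/n}$. Suppose that
$w^*(y)>t$. Choose $x\in\Omega$ with $w(x)>t$ and $|x-y|<\kappa r$, where
$r=\dist(x,\partial\Omega)$. Since $u$ is monotone and $w$ is a continuous
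non-decreasing function of $|u|$, the function $f$ has a zero on every sphere
$\partial B(x,r')$ with $r'<r$. By \eqref{eq:spheres}, the mean of $f$ over
$B(x,r)$ is at most $C\Lambda^{1/n}$. By the Poincar\'e inequality, a bound of
the same form holds for the mean $F_B$ of $F$ over
$B=B(y,(\kappa+1)r)\supset B(x,r)$. The scale-invariant trace inequality for
Lipschitz boundaries then gives
\[
\frac1{\sigma(B)}\int_B\tilde f\,d\sigma
\le F_B+C\norm{\nabla F}_{L^n(\R^n)}\le C_2\Lambda^{1/n},
\]
where $C_2$ depends only on $\Omega$ and $\kappa$. Fix $\Lambda$ with
$C_2\Lambda^{1/n}\le\Lambda/2$. Then the set
$\{\tilde f<\Lambda\}=\{\tilde w>t-\Lambda\}$ occupies at least half of $B$ with
respect to $\sigma$. The weak type $(1,1)$ inequality for the Hardy--Littlewood
maximal operator of $\sigma$ proves \eqref{eq:max}.\qed

\end{document}
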